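# A Linear-Time Approximation Scheme for Haar Wavelet Synopses in Every ℓ_p Norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the best approximation of a vector in ℝⁿ by B Haar wavelets with arbitrary real coefficients, under ℓ_p error. We give a deterministic (1+ε)-approximation in time O(n ε⁻² log⁶(2/ε)), uniformly in B and in 1 ≤ p ≤ ∞. The best previous scheme takes time n^{1+1/p} times factors depending on B, log n and ε, which is quadratic for ℓ₁. We also give a one-pass version whose space is polylogarithmic in n for every p. Finally, we prove that the exact problem is NP-hard for every rational p ≠ 2 and for p = ∞.

## 1. Introduction

Let n be a power of two, x ∈ ℝⁿ and 1 ≤ B ≤ n. A *B-term synopsis* is a vector y with at most B nonzero Haar coefficients. The *unrestricted* problem is to minimize ‖x−y‖_p over all B-term synopses. In the *restricted* problem, each nonzero coefficient of y must equal the corresponding coefficient of x. For p = 2, Parseval's identity solves both problems.

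### Previous results

Garofalakis and Kumar [3] solved the restricted problem exactly by dynamic programming. Guha [4] improved the time to O(n² log B), with O(n) space. Muthukrishnan [8] gave subquadratic algorithms for special cases.

For the unrestricted problem, the main theorem of Guha [4] gives additive error ε‖x‖_∞ in time O(n^{1+4/p} B ε⁻²), and in time O(n ε⁻² log² B) for p = ∞.

The strongest result I know of is the (1+ε)-approximation of Guha and Harb [5]. It makes one pass and uses time n^{1+1/p} and space n^{1/p}, suppressing factors polynomial in B, log n and 1/ε. Their O(n)-time algorithm has approximation ratio O(log n). They also ask whether an optimal solution can be found in polynomial time.

### New results

Throughout, 0 < ε ≤ 1.

**Theorem 1.** For every p ∈ [1,∞], a deterministic algorithm finds a B-term synopsis whose ℓ_p error is at most 1+ε times the unrestricted optimum. It uses time

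$$O\big(n\,\varepsilon^{-2}\log^6(2/\varepsilon)\big)$$

and space O(n) + poly(1/ε). The constants do not depend on x, B or p.

For fixed ε this time is optimal. For every finite p it removes a polynomial factor in n from the bound of [5], and for all p it removes the dependence on B and log n.

The optimum is at most n^{1/p}‖x‖_∞. Running our algorithm with accuracy εn^{−1/p} therefore also gives the additive guarantee of [4], in time O(n^{1+2/p} ε⁻² log⁶(2n/ε)).

**Theorem 2.** For every p ∈ [1,∞]:

- (a) The restricted problem has a (1+ε)-approximation within the bounds of Theorem 1.
- (b) If the x_j are integers of magnitude n^{O(1)} arriving in order, the unrestricted problem has a one-pass (1+ε)-approximation in space B ε⁻² polylog(n/ε) and time n ε⁻³ polylog(n/ε).
- (c) For weights 1 ≤ π_j ≤ κ, the unrestricted problem with error ‖(π_j(x_j−y_j))_j‖_p has a (1+ε)-approximation in time nκ ε⁻² polylog(nκ/ε).

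For p = 1, the scheme of [5] does not achieve sublinear space, whereas (b) does. The next theorem answers the question of [5] in the negative, unless P = NP.

**Theorem 3.** Fix p = ∞ or a rational p ≥ 1 with p ≠ 2. Given rational x, an integer B and a rational T, it is NP-hard to decide whether some B-term synopsis y has Σ_j |x_j−y_j|^p ≤ T. For p = ∞ the condition is ‖x−y‖_∞ ≤ T.

### Ideas and credit

As in [3,4,5], we run a dynamic program on the tree of dyadic intervals. As in [5], we round the value that a subtree receives from its ancestors, and we use Haar coefficients to bound the error from below. There are two new ingredients.

1. We round relative to the error incurred *inside the subtree*. At each error scale, the grid then has size independent of n.
2. An exchange argument shows that an average node of height h needs only O(h + log(1/ε)) error scales. These scales can be read off from the coefficients whose rank is close to B.

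Compressed tables were used for the different problem of tree sparsity in [1,6]. The scaling in our convolution step follows Zwick [9]. Saving space by recomputation is from [4].

### Model

The algorithms run on a real RAM. Arithmetic, comparisons, p-th powers and roots, extraction of the binary exponent, and floors of numbers of size poly(n/ε) have unit cost. In Theorem 2(c) the floors have size poly(nκ/ε). Theorem 3 is in the usual bit model.

We use linear-time selection [2]. We also use the fact that the FFT computes the sumset of two subsets of a fixed-dimensional integer box with V points in time O(V log V).

## 2. Valid triples

The *nodes* are the dyadic intervals. A node I of height h has 2^h elements. If h ≥ 1 it is *internal*, with halves I₀ and I₁. Write f̄_I for the mean of f on I, and put

$$d_I(f)=\tfrac12\big(\bar f_{I_0}-\bar f_{I_1}\big),\qquad d_I=d_I(x).$$

The n Haar coefficients of f are its overall mean f̄ and the numbers d_I(f). On I, the vector f equals f̄_I plus the sum of d_J(f)(1_{J₀} − 1_{J₁}) over internal J ⊆ I. The letter J always denotes an internal node.

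Rank the coefficients of x by decreasing magnitude, breaking ties by index. Let a₁ ≥ … ≥ a_n be their magnitudes, and let a_i = 0 for i > n.

In Sections 2–7 all norms are normalized:

$$\|f\|_I=\Big(\frac1{|I|}\sum_{j\in I}|f_j|^p\Big)^{1/p},\qquad M(r_0,r_1)=\Big(\frac{r_0^p+r_1^p}{2}\Big)^{1/p},$$

with maxima when p = ∞. Thus ‖f‖_I = M(‖f‖_{I₀}, ‖f‖_{I₁}). Let OPT be the optimal normalized error.

We have |d_J(f)| ≤ |J|⁻¹ Σ_{j∈J} |f_j|. Summing over J and using 2⁻¹ + … + 2^{−h} + 2^{−h} = 1 gives

$$|\bar f_I|+\sum_{J\subseteq I}|d_J(f)|\ \le\ \sum_{j\in I}|f_j|\ \le\ |I|\,\|f\|_I. \tag{1}$$

**Definition.** A triple (b,u,r) is *valid at I* if there is a *witness* e ∈ ℝ^I with mean u and ‖e‖_I ≤ r, such that d_J(e) ≠ d_J for at most b nodes J ⊆ I.

The witness represents the residual x−y on I, and b bounds the number of coefficients that y uses inside I. All triples that we construct at I have 0 ≤ b < |I|.

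**Lemma 1.** Let I have height h.

- (a) If (b,u,r) is valid at I, then |u| ≤ r, and (b, v, r+|u−v|) is valid for every real v.
- (b) Suppose (b_s,u_s,r_s) is valid at I_s for s = 0,1. Then (b₀+b₁+χ, (u₀+u₁)/2, M(r₀,r₁)) is valid at I, where χ = 0 if (u₀−u₁)/2 = d_I and χ = 1 otherwise.
- (c) If a ≥ 0 and at most b nodes J ⊆ I have |d_J| > a, then (b,0,ha) is valid at I.
- (d) If (b,u,r) is valid at I and more than b nodes J ⊆ I have |d_J| ≥ a, then a ≤ |I|r.
- (e) For every k ≥ 1, we have a_{B+k} ≤ (n/k)·OPT.

*Proof.* For (a), use Jensen's inequality, and add the constant v−u to the witness. For (b), concatenate the witnesses.

For (c), let e have mean zero, with d_J(e) = 0 if |d_J| > a and d_J(e) = d_J otherwise. Each entry of e is a sum of h terms of magnitude at most a.

For (d), the witness has a coefficient of magnitude at least a, so (1) applies. For (e), we may assume B+k ≤ n. The optimal residual retains at least k of the top B+k coefficients of x, and (1) applies again. ∎

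## 3. Merging at one scale

**Lemma 2.** Let I be an internal node of size m, and let L₀, L₁ be lists of triples valid at its children. Let σ > 0 and let Q ≥ 2 be an integer. A procedure Merge(I,σ,Q) outputs O(Q²) triples valid at I with the following property.

Take any (b_s,u_s,r_s) ∈ L_s and any reals v_s, for s = 0,1. Put

$$R_s=r_s+|u_s-v_s|,\qquad \rho=M(R_0,R_1),\qquad v=(v_0+v_1)/2.$$

Let χ = 0 if (v₀−v₁)/2 = d_I, and χ = 1 otherwise. If ρ ≤ σ, then some output (b,u,r) satisfies

$$b\le b_0+b_1+\chi,\qquad r+|u-v|\le \rho+8\sigma/Q .$$

Apart from placing the input triples in their home cells (defined below), the time is O(Q² min(m,Q²) log² Q).

*Proof.* Put γ = σ/Q and W = 2Q+5.

**Tables.** Give each (b,u,r) ∈ L_s with r ≤ 2σ the *home cell*

$$(i',j')=\big([u/\gamma],\ \lfloor r/\gamma\rfloor+2\big),$$

where [·] rounds toward zero. For integers |i| ≤ W and 0 ≤ j ≤ W, let D_s(i,j) be the least b among these triples with j′+|i−i′| ≤ j. It is ∞ if there is no such triple.

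Such a triple has r+|u−γi| ≤ γj. By Lemma 1(a), every finite cell gives a valid triple (D_s(i,j), γi, γj).

The entry D_s(i,j) is the minimum of D_s(i−1,j−1), D_s(i,j−1), D_s(i+1,j−1) and the least b with home cell (i,j). So the tables take time O(Q²). Each cell stores a pointer to a triple attaining its value.

**Candidates.** Take finite cells (i₀,j₀) of D₀ and (i₁,j₁) of D₁. Put b = D₀(i₀,j₀)+D₁(i₁,j₁) and u = γ(i₀+i₁)/2. The pair defines:

- a *use candidate* (b+1, u, γM(j₀,j₁));
- if |d_I| ≤ σ and i₀−i₁ = 2⌊d_I/γ⌋, a *skip candidate* (b, u, γM(j₀,j₁)+γ).

The use candidate is valid by Lemma 1(b). For the skip candidate, first shift the two witnesses by +(d_I−γ⌊d_I/γ⌋) and by its negative. Each shift costs at most γ, and then Lemma 1(b) applies with χ = 0.

We will output triples with r ∈ γℤ such that:

- (A) every output arises from a candidate by weakly increasing b and r;
- (B) for every candidate, some output has the same u, no larger b, and r ≤ γ(M(j₀,j₁)+2).

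By (A), all outputs are valid. We keep only the least b for each pair (u,r), which leaves O(Q²) outputs.

**Accuracy.** Suppose ρ ≤ σ. Then r_s ≤ R_s ≤ 2σ and |v_s| ≤ R_s.

If χ = 1, take i_s = ⌊v_s/γ⌋. If χ = 0, then |d_I| ≤ (R₀+R₁)/2 ≤ σ, and we take

$$i_0=\lfloor v/\gamma\rfloor+\lfloor d_I/\gamma\rfloor,\qquad i_1=\lfloor v/\gamma\rfloor-\lfloor d_I/\gamma\rfloor .$$

In both cases |γi_s−v_s| ≤ 2γ and |γ(i₀+i₁)/2−v| ≤ γ. In particular |i_s| ≤ W. Put

$$j_s=\lfloor r_s/\gamma\rfloor+2+\big|i_s-[u_s/\gamma]\big|\ \le\ R_s/\gamma+5\ \le\ W.$$

Then D_s(i_s,j_s) ≤ b_s and γM(j₀,j₁) ≤ ρ+5γ. Apply (B) to the use candidate if χ = 1, and to the skip candidate if χ = 0. The resulting output has b ≤ b₀+b₁+χ and r+|u−v| ≤ ρ+8γ.

**Computing the output.** If m > Q², enumerate all O(Q⁴) candidates and round r up.

Suppose m ≤ Q². For 0 ≤ b < m/2, let f_s(i,b) be the least j with D_s(i,j) ≤ b. Its finite values are integers in [2,W]. Every finite cell is dominated, in both D_s and j, by a cell (i,f_s(i,b)). Hence at most min(m,W) cells matter for each i. In a skip candidate i₀ determines i₁, so these candidates take time O(mQ²).

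For the use candidates, define

$$g(i,b)=\min_{i_0+i_1=i,\ b_0+b_1=b} M\big(f_0(i_0,b_0),f_1(i_1,b_1)\big).$$

It suffices to compute ĝ with g ≤ ĝ ≤ g+1, and to output the finite triples (b+1, γi/2, γ⌈ĝ(i,b)⌉).

*Case p ≥ W, including p = ∞.* On [0,W]² we have 0 ≤ max − M ≤ W(1−2^{−1/p}) ≤ 1. For each j ≤ W, compute the sumset of the two sets {(i,b) : f_s(i,b) ≤ j}. Let ĝ(i,b) be the least j whose sumset contains (i,b). The time is O(mW² log W).

*Case p < W.* Put K = ⌈4W/p⌉. For t = 1,…,⌈p log₂W⌉, compute the sumset of the two sets

$$\big\{\big(i,\ b,\ \lceil K f_s(i,b)^p/2^t\rceil\big)\ :\ f_s(i,b)^p\le 2^t\big\}.$$

A point (i,b,w) of the sumset gives the estimate (2^t w/(2K))^{1/p}, which is at least g(i,b). Let ĝ(i,b) be the least estimate.

Take a pair attaining g(i,b), and the least t for which both of its members are included. The sum of their p-th powers exceeds 2^{t−1}, and rounding adds at most 2^{t+1}/K to it. Thus

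$$\hat g\le g\,(1+4/K)^{1/p}\le g\,(1+1/W)\le g+1.$$

There are O(p log W) sumsets, in boxes with O(mW²/p) points. Since m ≤ Q², the time is O(mQ² log² Q). ∎

## 4. The algorithm

Let λ = ⌈log₂(2/ε)⌉. At height h ≥ 1 use the parameters

$$m=2^h,\qquad N=n/m,\qquad Q=Q_h=\Big\lceil \frac{66(h+\lambda)^2}{\lambda\varepsilon}\Big\rceil,\qquad A=m^2Q .$$

There are N nodes at this height. Since Σ_{h≥1}(h+λ)⁻² ≤ 1/λ,

$$\prod_{h\ge1}(1+33/Q_h)\le e^{\varepsilon/2}\le 1+\varepsilon. \tag{2}$$

At height h, call a coefficient *large* if its rank is at most B−N. Call it *middle* if its rank lies in (B−N, B+N].

Let I be a node of height h. Let ℓ_I be the number of large coefficients d_J with J ⊆ I. Let c₁ ≥ … ≥ c_q be the magnitudes of the middle ones. The *anchors* of I are the following pairs (b,a):

1. (ℓ_I+q, a_{B+N});
2. (ℓ_I+j−1, c_j) for j = 1,…,q;
3. (ℓ_I, a_{B−N}), if B > N.

For each anchor (b,a), at most b nodes J ⊆ I have |d_J| > a. There are at most 2N middle coefficients, so there are at most 4N anchors at height h.

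We build a list L(I) for each node, from the leaves up. A leaf has the single triple (0,0,0). For an internal node, L(I) contains:

- the *greedy triple* (b,0,ha) for each anchor (b,a);
- the output of Merge(I,σ,Q), applied to L(I₀) and L(I₁), for each *scale* σ of I.

The scales of I are the powers of two that lie in [a/m, 2Aa] for some anchor (b,a) with a > 0. All these triples are valid, by Lemmas 1(c) and 2.

At the root, a triple (b,u,r) offers up to two solutions:

- If b ≤ B−1, give y the mean x̄−u. The error is at most r.
- If b ≤ B, give y mean zero. The error is at most r+|u−x̄|.

The algorithm returns the solution with the least error bound. It has at most B terms.

## 5. The approximation guarantee

Fix an optimal synopsis y*. Let v_I be the mean of x−y* on I. Let χ_I = 1 if d_I(y*) ≠ 0, and χ_I = 0 otherwise. Then χ_I = 0 exactly when (v_{I₀}−v_{I₁})/2 = d_I.

Exactly N = n/2^h coefficients lie above height h, counting the overall mean. Let B_h be B minus the number of these that are nonzero in y*. Then

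$$B_h\ge B-N,\qquad B_h=B_{h-1}+\sum_{I\text{ of height }h}\chi_I. \tag{3}$$

For a vector indexed by the nodes of one height, ‖·‖ denotes its normalized p-norm.

**Lemma 3.** For every height h ≥ 0, one can choose a triple (b_I,u_I,r_I) ∈ L(I) at each node of that height so that, with R_I = r_I+|u_I−v_I|,

$$\sum_I b_I\le B_h,\qquad \|R\|\le\alpha_h\,\mathrm{OPT},\qquad\text{where }\ \alpha_h=\prod_{t=1}^h(1+33/Q_t).$$

*Proof.* For h = 0, the vector R is |x−y*|, and the claim holds.

Suppose the choices at height h−1 have been made. For I of height h put

$$\beta_I=b_{I_0}+b_{I_1}+\chi_I,\qquad \rho_I=M(R_{I_0},R_{I_1}).$$

Then Σβ_I ≤ B_h and ‖ρ‖ ≤ α_{h−1}OPT. By Lemma 1(a,b), the triple (β_I,v_I,ρ_I) is valid at I. In particular |v_I| ≤ ρ_I.

**Step 1: assign an anchor (b,a) to each node.**

- If β_I ≥ ℓ_I+q, take the anchor of type 1. Lemma 1(e) gives a ≤ m·OPT.
- If ℓ_I ≤ β_I < ℓ_I+q, take the anchor of type 2 with b = β_I. At least β_I+1 coefficients inside I have magnitude at least a. Lemma 1(d) gives a ≤ mρ_I.
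- If β_I < ℓ_I, then B > N, and we take the anchor of type 3. The ℓ_I large coefficients have magnitude at least a, so again a ≤ mρ_I.

In every case

$$a/m\le\max(\rho_I,\mathrm{OPT}). \tag{4}$$

In the first two cases we also have b ≤ β_I.

**Step 2: choose a triple at each node.**

Suppose ρ_I < Aa. The least power of two σ ≥ max(ρ_I, a/m) is a scale of I. By (4), σ ≤ 2(ρ_I+OPT). Lemma 2 gives a triple with

$$b_I\le\beta_I,\qquad R_I\le\rho_I+16(\rho_I+\mathrm{OPT})/Q .$$

Suppose instead ρ_I ≥ Aa. Choose the greedy triple (b,0,ha). Then

$$R_I=ha+|v_I|\le(1+1/Q)\rho_I .$$

So at every node

$$R_I\le(1+17/Q)\rho_I+16\,\mathrm{OPT}/Q. \tag{5}$$

We have b_I ≤ β_I unless we chose the greedy triple of a type 3 anchor. Call such a node *overdrawn*.

**Step 3: restore the budget.**

Let k be the number of overdrawn nodes. If k = 0, the budget holds and we change nothing. Otherwise put θ = a_{B−N}. Every overdrawn node has ρ_I ≥ Aθ, so

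$$A\theta\,(k/N)^{1/p}\le\|\rho\|. \tag{6}$$

Every overdrawn node has b_I < m, so Σb_I ≤ B_h+km.

By (3), Σℓ_I ≤ B−N ≤ B_h. Hence, as long as Σb_I > B_h, some node has b_I > ℓ_I. Replace its triple by the greedy triple (ℓ_I,0,hθ), which belongs to L(I). Each replacement lowers Σb_I by at least one, so at most km replacements restore the budget.

A replaced node has R_I = hθ+|v_I| ≤ hθ+ρ_I. Thus (5) still holds if we add hθ to its right side at no more than km nodes. By (6), the added vector has norm at most

$$h\theta\,(km/N)^{1/p}\le \frac{hm}{A}\|\rho\|\le \|\rho\|/Q .$$

Whether or not k = 0, the triangle inequality now gives

$$\|R\|\le(1+18/Q)\|\rho\|+16\,\mathrm{OPT}/Q\le(1+33/Q)\,\alpha_{h-1}\mathrm{OPT}.\qquad\blacksquare$$

Apply Lemma 3 at the root. By (2), some triple (b,u,r) there has r+|u−v| ≤ (1+ε)OPT, where v is the mean of x−y*.

If y* has nonzero mean, the lemma gives b ≤ B−1, and the first root solution has error at most r. Otherwise b ≤ B and v = x̄, and the second root solution has error at most r+|u−v|. In both cases the error is at most (1+ε)OPT.

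## 6. Time, reconstruction and space

Write H = h+λ, so that log Q = O(H).

**Anchors.** The Haar transform takes time O(n). The sets of middle coefficients shrink as h grows, starting from all n coefficients at h = 0. At height h we run selection on the previous middle set, which has at most 4N members. In time O(N) this gives the new middle set, the values a_{B±N} that are needed, and the coefficients that have just become large.

To obtain ℓ_I, add the counts of its two children, the number of newly large proper descendants, and one more if d_I is large. Grouping the middle coefficients by their ancestor at height h and sorting each group takes time O(Nh). The total over all heights is O(n).

**Lists.** Each anchor gives O(H) scales. So there are O(NH) calls to Merge at height h, and the lists there have total size O(NHQ²). A single list has size O(mHQ²), whose logarithm is O(H).

Sort each list by r, and compute prefix minima of b. At scale σ, all triples with r < σ/Q have the same home cell (0,2), because |u| ≤ r. One prefix minimum handles them all. The other relevant triples have σ/Q ≤ r ≤ 2σ, and binary search locates them. A triple lies in this range for only O(log Q) powers of two σ. Sorting and placement therefore cost O(NH²Q²) per height.

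By Lemma 2, the total time at height h is

$$O\big(NH^3Q^2\min(m,Q^2)\big)=O\big(nH^3Q^2\min(1,Q^2/2^h)\big).$$

For h ≤ 4λ we have H = O(λ) and Q = O(λ/ε). These heights cost O(nε⁻²λ⁶) in total.

For h > 4λ we have Q = O(h²/ε) and ε⁻² ≤ 2^{h/2}. These heights cost O(nε⁻² Σ_h h¹¹2^{−h/2}) = O(nε⁻²).

**Reconstruction.** Start from the chosen root triple and work down. At a greedy triple with anchor (b,a), scan the subtree and output the coefficients with |d_J| > a. The scanned subtrees are disjoint.

At a merged triple, find a candidate as in (A). For each cell of D₀, the value u determines i₁. Since D₁(i₁,·) is nonincreasing, it suffices to test the largest j₁ allowed by r, for each of the two candidate types. With binary search this takes time O(Q² log Q).

A use candidate outputs the coefficient d_I−γ(i₀−i₁)/2 at I. A skip candidate outputs nothing. Then follow the two cell pointers. The constant shifts of the witnesses do not affect any lower coefficient.

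**Space.** The lists and tables at heights h ≥ 4λ have total size O(n Σ_h h⁵2^{−h/2}) = O(n). Process the subtrees of height min(4λ, log₂n) one at a time. Discard their lower lists, and recompute them once during reconstruction. Each such subtree needs poly(1/ε) space. The FFT is used only when 2^h ≤ Q_h², which forces h = O(λ), so it too needs only poly(1/ε) space.

This proves Theorem 1. ∎

## 7. Proof of Theorem 2

**(a) Restricted synopses.** Require witnesses to satisfy d_J(e) ∈ {d_J, 0}. Lemma 1 remains true, with part (b) limited to (u₀−u₁)/2 ∈ {d_I, 0}. In particular, the greedy witnesses are of this form.

In Merge, allow use candidates only when i₀ = i₁, and enumerate them in the same way as the skip candidates. For a restricted optimum, χ_I = 1 implies v_{I₀} = v_{I₁}. The accuracy proof of Lemma 2 then chooses i₀ = i₁, so Lemma 3 holds unchanged.

At the root, the first solution now stores the mean x̄ and has error at most r+|u|. This equals r+|u−v| when y* has nonzero mean, since then v = 0.

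**(b) One pass.** Process the tree in post-order. At each node keep the B+1 largest coefficients of its subtree, obtained by merging those of its children.

Use the anchors (b,a) for 0 ≤ b ≤ min(B, m−1), where a is the (b+1)-st largest magnitude in the subtree, or 0 if there is none. In Step 1 of Lemma 3, take the anchor with b = β_I. Lemma 1(d) gives (4), and no node is overdrawn. The guarantee follows as before.

Nonzero coefficients have magnitude between 1/n and n^{O(1)}. So each node has only O(log(n/ε)) distinct scales.

Implement Merge by enumerating pairs of undominated cells. This takes time O(Q² min(m,Q)²) = O(mQ³) and identifies a candidate for each output. Discard triples with b > B. With each remaining merged triple, store its at most min(B,m) synopsis coefficients. The greedy triples share the list of largest coefficients.

Only O(log n) nodes are held at any time, and Q = O(log²(n/ε)/ε). The stated bounds follow.

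**(c) Weights.** Round κ up to an integer. Define validity and OPT with the weighted norm. We still have |u| ≤ r, and a shift by t now costs at most κ|t|.

Accordingly, replace every term |u−v| by κ|u−v|. On the mean axis of Merge, use grid spacing γ/κ and the range |i| ≤ κW. The validity and accuracy proofs of Lemma 2 are otherwise unchanged. Using the sumset method for all m, a merge takes time O(mκQ² log²(mκQ)).

Put L = 1+log₂n and a = a_{B+1}. If a = 0, output x. Otherwise a/n ≤ OPT ≤ κLa. The lower bound follows from Lemma 1(e), and the upper bound from keeping the top B coefficients.

Use Q = ⌈66L/ε⌉ at all L heights, and use no anchors. At every node, take as scales all powers of two in [a/n, 4nκLa]. There are O(log(nκ)) of them. At leaf j, for each scale σ, list the triples (0,u,π_j|u|) for all multiples u of σ/(κQ) with |u| ≤ σ.

Now repeat the induction of Lemma 3, starting at the leaves with ρ_j = π_j|v_j|. Inductively ‖ρ‖ ≤ 2·OPT, so ρ_I ≤ 2n·OPT. Hence each node has a scale σ with ρ_I ≤ σ ≤ 2(ρ_I+OPT). Lemma 2 then gives (5) with no overdrawn nodes. At a leaf, rounding v_j toward zero gives the same bound.

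The final ratio is at most (1+33/Q)^L ≤ 1+ε. Summing the merge times over nodes and scales gives the stated bound. ∎

## 8. Proof of Theorem 3

We reduce from Partition [7]: given nonnegative integers w₁,…,w_k, not all zero, are there signs with Σ±w_i = 0?

Pad with zeros so that k is a power of two and at least half of the w_i are zero. A solution, if one exists, can then be chosen with equally many plus and minus signs. Choose positive rationals s and Δ with ΔΣw_i ≤ s, and put s_i = s+Δw_i. Then:

- in a yes-instance, some signed sum Σ±s_i is zero;
- in a no-instance, every signed sum has magnitude at least Δ.

For the second claim, balanced signs give a nonzero multiple of Δ, and unbalanced signs give magnitude at least 2s−s ≥ Δ. By choosing s and Δ, and negating all s_i if needed, we can place the s_i in any fixed interval of positive length that avoids 0. Their bit lengths stay polynomial.

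In both constructions below, x consists of k blocks and B = 2k−1. The k−1 coefficients d_J above the blocks are so large that every acceptable synopsis must *use* them, that is, give them a nonzero value. With these coefficients free, the residual means u_i of the blocks can be any numbers whose average is the overall residual mean.

### The case p = ∞

Take T = 1 and s_i ∈ (0,1/4]. Set the coefficients above the blocks to 2. Block i has eight entries. Put

$$c=\frac{2+4s_i}{3},\qquad t=1-\frac c2,\qquad g_i=\frac c4-\frac{s_i}2 .$$

The root of the block has coefficient g_i. Its left half has top coefficient t and two lower coefficients c. Its right half has top coefficient 1−s_i and two lower coefficients 0. The mean of x is the average of the g_i.

Since t+c > 1, error at most 1 requires using a coefficient in every left half. This exhausts the budget. So each left half uses exactly one coefficient, and neither the mean nor any other coefficient inside a block is used.

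Let w be the residual mean on a left half. The feasible values of w are as follows.

- If the right lower coefficient is used, the conditions are |w+t|+c ≤ 1 and |w−t| ≤ 1. They hold exactly when w = −c/2.
- If the left lower coefficient is used, then by symmetry w = c/2.
- If the top coefficient is used, the condition is |w| ≤ 1−c.

The right half has residual mean w−2g_i. It is feasible exactly when |w−2g_i| ≤ s_i, that is, when w ∈ [1−c, c/2].

The feasible values for the whole block are therefore w = 1−c and w = c/2. Equivalently, u_i = w−g_i = g_i ± s_i. Since the mean is unused, Σu_i = Σg_i. So error at most 1 is attainable exactly when some signed sum Σ±s_i is zero.

### The case of finite p ≠ 2

**The block.** A block has four entries, with top coefficient t ∈ (0,1/4] and two lower coefficients 1. Its *cost* is the sum of the p-th powers of its absolute errors.

Call a block *regular* if the synopsis uses one lower coefficient in it and nothing else. If that is the right one, the least cost with residual mean u is

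$$F_t(u)=|u+t+1|^p+|u+t-1|^p+2|u-t|^p .$$

If it is the left one, the least cost is F_t(−u).

The function F_t has a unique minimizer μ(t) ∈ [−t,t]. For p > 1 this follows from strict convexity. For p = 1 we have F_t(t) = 2 and F_t(u) ≥ 2+2|u−t|, so μ(t) = t. Both μ(t) and C(t) = F_t(μ(t)) are continuous.

There is a rational η > 0, depending only on p, such that

$$F_t(u)-C(t)\ge\eta\,\min\big(|u-\mu(t)|,\tfrac14\big)^2. \tag{7}$$

For p = 1 this is clear. For p > 1, the term |u+t+1|^p makes F_t strongly convex on [−1/2,1/2], uniformly in t, and F_t increases away from μ(t).

Moreover μ(t) ≠ 0 for all small t > 0. For p > 1 this holds because

$$F_t'(0)/p=2(p-1)t+O(t^3)-2t^{p-1}$$

is nonzero for small t when p ≠ 2.

**Excluding irregular blocks.** For a small t₀, put ν = (1+t₀)^p+(1−t₀)^p−2t₀^p. If a block uses b coefficients, define its *adjusted cost* as its cost plus ν(b−1). Convexity gives the following lower bounds.

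| Coefficients used | Adjusted cost is at least |
|---|---|
| none | 2(1+t)^p + 2(1−t)^p − ν |
| both lower | 4t^p + ν |
| top only | 4 |
| top and one lower | 2 + ν |
| all three | 2ν |

At t = t₀ the first two bounds equal F_{t₀}(0). As t₀ → 0, both ν and F_{t₀}(0) tend to 2, while the last three bounds tend to 4. So for every sufficiently small t₀, we have ν > 0, and all five bounds at t = t₀ are at least F_{t₀}(0) > C(t₀).

The function μ is nonzero near 0 and tends to 0. We can therefore fix such a t₀ at which μ is not locally constant. By continuity there are an interval U around t₀, on which μ does not vanish, and a rational g > 0, such that every irregular block with t ∈ U has adjusted cost at least C(t)+g.

Choose rationals t₋, t₊ ∈ U with μ(t₋) < μ(t₊). Fix a rational interval of positive length strictly between these two values, and place the s_i in it. The interval and all these constants depend only on p.

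**Encoding the numbers.** Put

$$\omega=\min\big(g,\ \eta(\Delta/2k)^2\big),\qquad \zeta=\min\big(\Delta/2k,\ \omega/4k\big).$$

In polynomial time we find rationals t_i ∈ U with

$$|\mu(t_i)-s_i|\le\zeta,\qquad F_{t_i}(s_i)\le C(t_i)+\zeta. \tag{8}$$

For p = 1, take t_i = s_i. For p > 1, the function t ↦ F′_t(s_i) has opposite signs at t₋ and t₊. It is Hölder continuous, uniformly in s_i, and can be evaluated in time polynomial in the number of bits of precision. For any ξ > 0, bisection finds t_i with |F′_{t_i}(s_i)| ≤ ξ in O(log(1/ξ)) steps: evaluate to within ξ/4, and stop if the estimate has magnitude at most ξ/2. By strong convexity, taking ξ to be a small constant multiple of ζ gives (8).

Let C* = ΣC(t_i). Compute a rational T within ω/8 of ΣF_{t_i}(s_i)+ω/4. By (8),

$$\sum_iF_{t_i}(s_i)\ \le\ T\ <\ C^*+\omega .$$

Give block i the parameter t_i. Give x mean zero, and set the coefficients above the blocks to T+1. Leaving one of them unused creates an error of magnitude at least T+1, so a synopsis of cost at most T uses them all.

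**Yes-instances.** Make every block regular, with u_i = ±s_i and Σu_i = 0. Use the right lower coefficient for a plus sign and the left one for a minus sign. This takes 2k−1 coefficients and costs ΣF_{t_i}(s_i) ≤ T.

**No-instances.** Suppose some synopsis costs at most T. It uses at most k coefficients inside the blocks, so its cost is at least the sum of the adjusted costs. If some block is irregular, this sum is at least C*+g > T.

Hence all blocks are regular. The budget is then exhausted, the mean is unused, and Σu_i = 0. Block i costs at least F_{t_i}(τ_i u_i) for some sign τ_i. By (8),

$$\Big|\sum_i\tau_i\,\mu(t_i)\Big|\ge\Delta-k\zeta\ge\Delta/2 .$$

So some i has |τ_i u_i−μ(t_i)| ≥ Δ/2k. Since Δ/2k ≤ 1/4, inequality (7) shows that the total cost is at least C*+ω > T. This is a contradiction. ∎
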